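\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Th}{\mathbf{Th}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\CATp}{\mathbf{CAT}_{\mathrm{p}}}
\newcommand{\CATd}{\mathbf{CAT}_{\mathrm{d}}}
\newcommand{\TA}{\Top\!\downarrow\!\mathbf{Alg}_{\mathrm{d}}}
\newcommand{\Gph}{\textrm{-}\mathbf{Gph}}
\newcommand{\Cat}{\textrm{-}\mathbf{Cat}}
\newcommand{\iCat}{\textrm{-}\mathbf{iCat}}
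\newcommand{\DC}{D_{\mathrm{C}}}
\newcommand{\DM}{D_{\mathrm{M}}}
\newcommand{\fc}{\mathbf{fc}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\demph}[1]{\textbf{#1}}

\title{Trimble $\infty$-categories via strict towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cheng and Leinster proved that the category of Trimble $\infty$-categories, and the monad for them, are terminal coalgebras for endofunctors of weak enrichment. We give a short proof of both theorems. If products, coproducts and free algebras are chosen by their usual formulas, then truncation preserves all of them on the nose. Everything in infinite dimensions can then be computed one finite dimension at a time. No isofibrations, 2-limits or globular sets are needed, and the universal property still holds for all lax morphisms of monads.
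\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Our purpose is to give an elementary proof of the two main theorems of Cheng and Leinster \cite{CL}, which describe Trimble's weak $\infty$-categories coinductively.

Trimble's $n$-categories (see \cite{Lsurvey}) are built by repeating a single step. Its input is a product-preserving functor $\Pi\colon\Top\to\cA$. This functor carries a certain topological operad $E$ into $\cA$, and the output is a new functor
\[
\Pi^+\colon\Top\longrightarrow(\cA,\Pi E)\Cat
\]
into $\cA$-enriched categories with composition parametrised by $\Pi E$. Cheng and Leinster regard the step as an endofunctor $\DC$, and they define a companion $\DM$ acting on monads. Iterating from the terminal object produces a tower of finite-dimensional structures, whose limit is their definition of the category $\infty\Cat$ of Trimble $\infty$-categories. They prove the following.
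\begin{enumerate}
\item The fundamental $\infty$-groupoid functor $\Pi_\infty\colon\Top\to\infty\Cat$ is the terminal coalgebra for $\DC$ (Theorem~\ref{thm:cat} below).
\item The category $\infty\Cat$ is monadic over $\infty$-graphs, and the monad, together with $\Pi_\infty$, is the terminal coalgebra for $\DM$ (Theorem~\ref{thm:mnd} below).
\end{enumerate}

By Ad\'amek's theorem, one has to show that the tower has a limit in the appropriate category and that the endofunctor preserves it. The obstacle is that structure preserved only up to isomorphism need not survive in a limit. For instance, the indiscrete categories on the sets $\{n,n+1,\dots\}$ form a tower of equivalences whose limit is empty, and so has no terminal object.

The proof in \cite{CL} overcomes this in several stages. Products and coproducts of $\infty$-graphs come from an equivalence with globular sets. Monadicity comes from the isofibration argument of \cite[Theorem~F.2.2]{Lbook}. Truncations are shown to be weak morphisms of monads, and a 2-categorical appendix shows when a cone of weak morphisms is a limit among lax ones. The first theorem is then deduced from the second, using the formal theory of monads.

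We replace these stages by one observation. Call a functor \emph{strict} if it preserves chosen products, coproducts and free algebras exactly. The proof then runs as follows.
\begin{enumerate}
\item Enrichment sends strict functors to strict functors.
\item Every functor to the terminal category is strict. Hence the whole tower is strict.
\item The limit of a strict tower, with all its structure, is computed componentwise. It is a limit for non-strict morphisms too, and enrichment preserves it.
\end{enumerate}
Strictness is thus a property that this particular tower turns out to have. We impose none on the coalgebras or their morphisms.

Section~\ref{sec:background} states the classical results that we quote. Section~\ref{sec:enrich} recalls weak enrichment and proves step 1, and Section~\ref{sec:towers} proves step 3. The two theorems follow in Sections~\ref{sec:cat} and~\ref{sec:mnd}. The Appendix checks that our statements are those of \cite{CL}. No result of that paper is used in the proofs.

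The theorems, the endofunctors and the use of Ad\'amek's theorem all belong to Cheng and Leinster, who credit the case of strict $\infty$-categories to Simpson. Our argument also has precursors in their paper. They show that truncations are weak by an induction with the same shape as steps 1 and 2. They note that for strict $n$-categories, Leinster's argument allows the monads to be replaced by isomorphic ones commuting exactly with truncation. They also recall from Blackwell, Kelly and Power \cite{BKP} that limits of strict morphisms remain limits among lax morphisms, although they do not apply this. What we add is that no replacement is needed, and that a single induction handles products, coproducts and monads together.

The finite-dimensional constructions in Propositions~\ref{prop:formulas} and~\ref{prop:DM} are known from Cheng \cite{Cheng} and Weber \cite{Weber}. We include proofs because we depend on the exact formulas. Shulman has given a directly coinductive definition of Trimble $\infty$-category \cite{nLab}, and Goldthorpe \cite{Gold} studies universal fixed points of enrichment for $(\infty,\infty)$-categories.

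\subsection*{Notation and terminology}

We write $\CAT$ for the category of locally small categories and $\one$ for its terminal object. A \demph{cartesian} category is one with a chosen product for each finite list of objects. A \demph{distributive} category also has a chosen coproduct for each small family, and the canonical maps $\coprod_i(Y\times X_i)\to Y\times\coprod_iX_i$ are invertible. In particular $Y\times0$ is initial, where $0$ is the empty coproduct.

Cartesian and distributive categories form categories $\CATp$ and $\CATd$. The morphisms are the functors preserving finite products, and in $\CATd$ also small coproducts, in the usual sense that the comparison maps are invertible. A morphism is \demph{strict} if its comparison maps are identities, that is, if it sends chosen cones and cocones to chosen ones. Operads are non-symmetric.

\section{Background on coalgebras and monads}\label{sec:background}

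A \demph{coalgebra} for an endofunctor $D$ is a morphism $Z\to DZ$. A map of coalgebras is a morphism $Z\to Z'$ making the evident square commute.

\begin{theorem}[Ad\'amek \cite{Adamek}]\label{thm:adamek}
Let $D$ be an endofunctor of a category with a terminal object $\one$. Suppose that the tower
\[
\cdots\xrightarrow{\ D^3!\ }D^3\one\xrightarrow{\ D^2!\ }D^2\one\xrightarrow{\ D!\ }D\one\xrightarrow{\ !\ }\one
\]
has a limit $Z$, and that the canonical map $DZ\to\lim_nD(D^n\one)\cong Z$ is invertible. Then its inverse makes $Z$ a terminal coalgebra.
\end{theorem}

Let $G\colon\cA\to\cV$ have a left adjoint $F$, with unit $\eta$, counit $\varepsilon$ and monad $T=GF$. As in \cite{ML}, we call $G$ \demph{monadic} if the comparison functor $\cA\to\cV^T$, $Y\mapsto(GY,G\varepsilon_Y)$, is an isomorphism.

A \demph{map of adjunctions} from $F\dashv G$ to $F'\dashv G'$ is a pair of functors $K\colon\cA\to\cA'$ and $H\colon\cV\to\cV'$ with
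\[
G'K=HG,\qquad KF=F'H,\qquad H\eta=\eta'H.
\]
It follows that $K\varepsilon=\varepsilon'K$ \cite[Section~IV.7]{ML}. Hence $(X,\alpha)\mapsto(HX,H\alpha)$ is a functor $\cV^T\to\cV'^{T'}$, and it forms a commutative square with $K$ and the two comparison functors.

The next result is needed only to define $\DM$.

\begin{theorem}[Beck {\cite[Sections~1 and~2]{Beck}}]\label{thm:beck}
Let $G\colon\cA\to\cV$ be monadic with monad $T$. Let $M$ be a monad on $\cA$ that lifts a monad $N$ on $\cV$, meaning that $GM=NG$, $G\eta^M=\eta^NG$ and $G\mu^M=\mu^NG$. Then the composite $\cA^M\to\cA\to\cV$ is monadic, and its monad has functor part $NT$.
\end{theorem}

\section{Weak enrichment}\label{sec:enrich}

In this section we write down products, coproducts and free algebras for weakly enriched categories, and observe that strict functors respect the formulas.

\begin{definition}
A \demph{$\cV$-graph} $X$ is a set $\ob X$ with an object $X(a,b)$ of $\cV$ for each $a,b\in\ob X$. A morphism $f\colon X\to Y$ is a function on objects with maps $X(a,b)\to Y(fa,fb)$.

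Now let $P$ be an operad in a cartesian category $\cV$, with unit $e$. For a string $s=(a_0,\dots,a_k)$ of objects of $X$, where $k\geq0$, put
\[
X_P(s)=P(k)\times X(a_0,a_1)\times\dots\times X(a_{k-1},a_k).
\]
A \demph{$(\cV,P)$-category} is a $\cV$-graph $X$ with a composition map $\gamma\colon X_P(s)\to X(a_0,a_k)$ for each string $s$. The axioms, written with generalised elements, are
\[
\gamma(e;x)=x,\qquad
\gamma\big(p;\gamma(p_1;\vec x_1),\dots,\gamma(p_m;\vec x_m)\big)=\gamma\big(p(p_1,\dots,p_m);\vec x_1,\dots,\vec x_m\big).
\]
Morphisms are graph morphisms commuting with $\gamma$. The forgetful functor
\[
U\colon(\cV,P)\Cat\longrightarrow\cV\Gph
\]
reflects isomorphisms and identities.
\end{definition}

A functor $H\colon\cV\to\cV'$ induces $H_*\colon\cV\Gph\to\cV'\Gph$, which keeps the objects and applies $H$ to the homs. Natural transformations act on homs in the same way. If $H$ preserves finite products, then $HP$ is an operad and we also have
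\[
H_*\colon(\cV,P)\Cat\longrightarrow(\cV',HP)\Cat.
\]
The new composition is $H\gamma$ preceded by the inverse of the product comparison; for strict $H$ it is just $H\gamma$. We have $UH_*=H_*U$ and $(H'H)_*=H'_*H_*$.

\begin{proposition}\label{prop:formulas}
If $\cV$ is cartesian then so are $\cV\Gph$ and $(\cV,P)\Cat$, and $U$ is strict. The same holds with ``distributive'' for ``cartesian'', and in that case $U$ is monadic.
\end{proposition}

\begin{proof}
The choices made in this proof are used throughout the paper.

\emph{Products.} The product of $X^1,\dots,X^r$ has object set $\prod_i\ob X^i$ and homs $\prod_iX^i(a^i,b^i)$. For $(\cV,P)$-categories, the $i$th component of composition is projection followed by composition in $X^i$. The axioms and the universal property hold factor by factor.

\emph{Coproducts.} The coproduct of a family $(X^i)$ has object set $\coprod_i\ob X^i$. Its hom from $a$ to $b$ is $X^i(a,b)$ if both lie in $X^i$, and $0$ if they lie in different summands. A string within one summand is composed there. For any other string $s$, the object $X_P(s)$ has a factor $0$ and is initial, so there is exactly one composition map. Each equation required for the axioms or the universal property either lies within one summand or has initial domain, and so holds. The map $\coprod_i(Y\times X^i)\to Y\times\coprod_iX^i$ is bijective on objects, and on homs it is an identity or $0\to Y(y,y')\times0$. So it is invertible.

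\emph{Free algebras.} Let $\fc_PX$ have the same objects as $X$, and homs
\[
(\fc_PX)(a,b)=\coprod_{s\text{ from }a\text{ to }b}X_P(s).
\]
A graph morphism $f$ acts by sending the summand for $s$ to the summand for $fs$. The unit $X\to\fc_PX$ is $x\mapsto(e;x)$, landing in the summand for $(a,b)$. By distributivity, each hom of $\fc_P\fc_PX$ is canonically a coproduct of objects
\[
P(m)\times X_P(s_1)\times\dots\times X_P(s_m),
\]
one for each list of consecutive strings with the given endpoints. On such a summand, multiplication is
\[
\big(p;(p_1;\vec x_1),\dots,(p_m;\vec x_m)\big)\longmapsto\big(p(p_1,\dots,p_m);\vec x_1,\dots,\vec x_m\big),
\]
landing in the summand for the concatenated string. On summands, the monad laws are the operad laws.

An algebra structure $\fc_PX\to X$ must be the identity on objects, by the unit law, so it is a family of maps $\gamma$. On summands, the two algebra laws are the two axioms for $\gamma$, and algebra maps are the graph maps commuting with $\gamma$. So $U$ is monadic with monad $\fc_P$. We write $F_P$ for its free algebra functor.
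\end{proof}

\begin{lemma}\label{lem:strict}
Let $H\colon\cV\to\cV'$ be a morphism of $\CATp$ or of $\CATd$, and let $P$ be an operad in $\cV$.
\begin{enumerate}
\item[(i)] Both functors $H_*$ are morphisms of the same category, and they are strict if $H$ is.
\item[(ii)] If $H$ is a strict morphism of $\CATd$, then $H_*\fc_P=\fc_{HP}H_*$, and $H_*$ preserves units and multiplications. Consequently $(H_*,H_*)$ is a map of adjunctions from $F_P\dashv U$ to $F_{HP}\dashv U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The comparison maps of $H_*$ are identities on objects. On homs they are identities or comparison maps of $H$. So they are invertible, and are identities when $H$ is strict.

(ii) A strict $H$ preserves chosen products and coproducts, their projections and injections, and hence the maps induced by their universal properties. Like any functor, it preserves composites and inverses. The functor $\fc_P$, its unit and its multiplication were built from these operations and the structure maps of $P$. The sets of strings indexing the coproducts depend only on $\ob X$, which $H_*$ does not change. This proves the first statement. Finally, $H_*$ sends an algebra $(X,\alpha)$ to $(H_*X,H_*\alpha)$, since the maps $\gamma$ are the restrictions of $\alpha$ to summands. So it sends free algebras to free algebras.
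\end{proof}

We finish with Trimble's topological input. The category $\Top$ is distributive, with its usual products and coproducts.

\begin{definition}
Let $E(k)$ be the space of continuous maps $[0,1]\to[0,k]$ with $0\mapsto0$ and $1\mapsto k$. These spaces form an operad $E$ under substitution. The functor
\[
\Gamma\colon\Top\longrightarrow(\Top,E)\Cat
\]
sends a space to the $(\Top,E)$-category whose objects are its points and whose homs are its path spaces. To compose $k$ paths, concatenate them into a map out of $[0,k]$ and precompose with the given element of $E(k)$.
\end{definition}

A path space in a finite product is the product of the path spaces, and a path in a coproduct stays within one summand. So $\Gamma$ is a morphism of $\CATd$. This is the only property of $\Gamma$ that we use.

\section{Strict towers}\label{sec:towers}

The limit in $\CAT$ of a tower $\cdots\to\cV_2\to\cV_1\to\cV_0$ is the category $\cV$ whose objects and morphisms are compatible sequences. We write $\tr_n\colon\cV\to\cV_n$ for the projections, and call $X_n=\tr_nX$ the \demph{components} of $X$. A tower in $\CATp$ or $\CATd$ is \demph{strict} if all its transition functors are. We show in turn that products and coproducts, enrichment, and monads can be handled componentwise.

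\begin{lemma}\label{lem:limit}
Let $\cV$ be the limit in $\CAT$ of a strict tower in $\CATp$. Then $\cV$ is cartesian and each $\tr_n$ is strict. A functor $H\colon\cW\to\cV$ out of a cartesian category lies in $\CATp$, or is strict, whenever the same is true of every $\tr_nH$. The corresponding statements hold for $\CATd$.
\end{lemma}

\begin{proof}
Take $X^1,\dots,X^r$ in $\cV$. By strictness, the chosen products $\prod_iX^i_n$ and their projections are compatible, so they define a cone in $\cV$. It is a product, because
\[
\lim_n\cV_n\Big(Y_n,\prod_iX^i_n\Big)\cong\lim_n\prod_i\cV_n(Y_n,X^i_n)\cong\prod_i\cV(Y,X^i).
\]
Coproducts are dual. A morphism of $\cV$ with invertible components is invertible, as the inverses are compatible; one with identity components is an identity. Now the components of the distributivity maps of $\cV$ are distributivity maps of the $\cV_n$, and the components of the comparison maps of $H$ are comparison maps of the $\tr_nH$.
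\end{proof}

\begin{lemma}\label{lem:enrichlimit}
Let $\cV$ be the limit of a strict tower in $\CATp$, let $P$ be an operad in $\cV$, and put $P_n=\tr_nP$. Then the functors $(\tr_n)_*$ induce isomorphisms of categories
\[
\cV\Gph\longrightarrow\lim_n\,(\cV_n\Gph),\qquad
(\cV,P)\Cat\longrightarrow\lim_n\,\big((\cV_n,P_n)\Cat\big).
\]
\end{lemma}

\begin{proof}
The transition functors on the right do not change object sets. So a compatible sequence of graphs $X_n$ is a single set of objects, with a compatible sequence $(X_n(a,b))_n$ for each pair. This is exactly a $\cV$-graph $X$. Similarly, a compatible sequence of graph morphisms is a single function on objects with a morphism of $\cV$ for each pair.

By strictness, $X_P(s)$ has components $(X_n)_{P_n}(s)$, and the transition functors are applied directly to composition maps. So compatible families of composition maps on the $X_n$ are exactly families of morphisms $X_P(s)\to X(a_0,a_k)$ in $\cV$. The axioms for $\gamma$, and the condition that a graph morphism commute with $\gamma$, are equations in $\cV$. They hold precisely when they hold in each component.
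\end{proof}

\begin{lemma}\label{lem:monadlimit}
Take a tower of adjunctions $F_n\dashv G_n\colon\cA_n\to\cV_n$ and maps of adjunctions, with each $G_n$ monadic. Then the induced functor $G\colon\lim_n\cA_n\to\lim_n\cV_n$ is monadic, and its left adjoint can be chosen so that the projections are maps of adjunctions.
\end{lemma}

\begin{proof}
The $F_n$, $G_n$, $\eta_n$ and $\varepsilon_n$ commute with the transition functors, so they are the components of some $F$, $G$, $\eta$ and $\varepsilon$. The triangle identities hold in each component, so $F\dashv G$. The monad $T=GF$ acts componentwise, as do its unit and multiplication. Hence a $T$-algebra is a compatible sequence of $T_n$-algebras, and likewise for algebra maps. The comparison functor of $G$ is therefore the limit of the comparison functors $\cA_n\to\cV_n^{T_n}$. These are isomorphisms, so their limit is too.
\end{proof}

\section{The category of Trimble $\infty$-categories}\label{sec:cat}

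We can now prove the first theorem directly, without mentioning coproducts or monads.

\begin{definition}
The endofunctor $\DC$ of $\Top/\CATp$ sends $\Pi\colon\Top\to\cA$ to the composite
\[
\Pi^+\colon\ \Top\xrightarrow{\ \Gamma\ }(\Top,E)\Cat\xrightarrow{\ \Pi_*\ }(\cA,\Pi E)\Cat.
\]
It sends a morphism $K\colon\cA\to\cA'$, with $K\Pi=\Pi'$, to $K_*$. This is well defined by Lemma~\ref{lem:strict}(i) and the equation $K_*\Pi_*=\Pi'_*$.
\end{definition}

The terminal object of $\Top/\CATp$ is $\Top\to\one$, also written $\one$. A category enriched in $\one$ is just a set, so $\DC\one$ is the set-of-points functor $\Top\to\Set$. The map $\DC!\colon\DC^2\one\to\DC\one$ takes sets of objects.

\begin{definition}
For $n\geq0$, write $\Pi_n\colon\Top\to n\iCat$ for $\DC^{n+1}\one$. The objects of $n\iCat$ are the \demph{incoherent Trimble $n$-categories}. The category $\infty\Cat$ of \demph{Trimble $\infty$-categories} is the limit in $\CAT$ of the tower
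\[
\cdots\xrightarrow{\ \DC^3!\ }2\iCat\xrightarrow{\ \DC^2!\ }1\iCat\xrightarrow{\ \DC!\ }0\iCat.
\]
The \demph{fundamental $\infty$-groupoid} functor $\Pi_\infty\colon\Top\to\infty\Cat$ has components $\Pi_n$.
\end{definition}

\begin{theorem}\label{thm:cat}
The category $\infty\Cat$ has finite products, $\Pi_\infty$ preserves them, and $\Pi_\infty$ is the terminal coalgebra for $\DC$.
\end{theorem}

\begin{proof}
Every functor into $\one$ is strict, and $\DC$ preserves strictness by Lemma~\ref{lem:strict}(i). So the tower is strict. By Lemma~\ref{lem:limit}, $\infty\Cat$ is cartesian and $\Pi_\infty$ lies in $\CATp$.

Any cone on the tower in $\Top/\CATp$ induces a unique functor into $\infty\Cat$. This functor preserves finite products by Lemma~\ref{lem:limit}, and it commutes with the functors from $\Top$ because its components do. So $\Pi_\infty$ is the limit in $\Top/\CATp$.

The canonical map $\DC\Pi_\infty\to\Pi_\infty$ is the second isomorphism of Lemma~\ref{lem:enrichlimit}, for $P=\Pi_\infty E$. Its inverse preserves products and commutes with the functors from $\Top$, so it is invertible in $\Top/\CATp$. Theorem~\ref{thm:adamek} applies.
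\end{proof}

\section{The monad for Trimble $\infty$-categories}\label{sec:mnd}

We repeat the argument of the last section, now carrying along the forgetful functor to graphs. It is convenient to represent a monad by its monadic functor. Lax morphisms of monads then become commutative squares.

\begin{definition}
A \demph{theory} is a diagram
\[
\Top\xrightarrow{\ \Pi\ }\cA\xrightarrow{\ G\ }\cV
\]
in $\CATd$, in which $G$ is strict and monadic, together with a chosen adjunction $F\dashv G$. A \demph{morphism} of theories is a pair $K\colon\cA\to\cA'$, $H\colon\cV\to\cV'$ in $\CATd$ with
\[
K\Pi=\Pi',\qquad G'K=HG.
\]
This defines a category $\Th$. A morphism is \demph{strict} if $K$ and $H$ are strict and $(K,H)$ is a map of adjunctions.
\end{definition}

The category $\Th$ is equivalent to the category $\TA$ of triples $(\cV,T,\Pi)$ used in \cite{CL}; see the Appendix.

\begin{proposition}\label{prop:DM}
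There is an endofunctor $\DM$ of $\Th$ that sends a theory $(\Pi,G)$ with monad $T$ to
\[
\Top\xrightarrow{\ \Pi^+\ }(\cA,\Pi E)\Cat\xrightarrow{\ G_*U\ }\cV\Gph,
\]
with left adjoint $F_{\Pi E}F_*$ and monad $T^+=\fc_{G\Pi E}\,T_*$, and sends $(K,H)$ to $(K_*,H_*)$. It preserves strict morphisms.
\end{proposition}

\begin{proof}
Put $P=\Pi E$. Applying $F\dashv G$ to homs gives an adjunction $F_*\dashv G_*$ on graphs. A $T_*$-algebra structure is the identity on objects, so it is a $T$-algebra structure on each hom, and similarly for algebra maps. Thus $G_*$ is monadic. As $G$ is strict, Lemma~\ref{lem:strict}(ii) says that $\fc_P$ lifts $\fc_{GP}$ along $G_*$. By Theorem~\ref{thm:beck}, $G_*U$ is monadic with the stated monad.

By Proposition~\ref{prop:formulas} and Lemma~\ref{lem:strict}(i), the functor $G_*U$ is strict and $\Pi^+$, $K_*$ and $H_*$ lie in $\CATd$. The equations $K_*\Pi^+=\Pi'^+$ and $G'_*UK_*=H_*G_*U$ follow from those for $(K,H)$. So $\DM$ is an endofunctor.

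Suppose that $(K,H)$ is strict. Then $K_*$ and $H_*$ are strict by Lemma~\ref{lem:strict}(i). Working on homs, we see that $(K_*,H_*)$ is a map from $F_*\dashv G_*$ to $F'_*\dashv G'_*$. By Lemma~\ref{lem:strict}(ii), $(K_*,K_*)$ is a map from $F_P\dashv U$ to $F_{KP}\dashv U$. Stacking the two gives a map of the composite adjunctions.
\end{proof}

The terminal theory is $\Top\to\one\to\one$. By construction, $\DM^{n+1}\one$ has the form
\[
\Top\xrightarrow{\ \Pi_n\ }n\iCat\xrightarrow{\ G_n\ }n\Gph,
\]
where $0\Gph=\one\Gph\cong\Set$ and $(n+1)\Gph=(n\Gph)\Gph$. The left-hand parts form the tower of Section~\ref{sec:cat}. Write $T_n$ for the monad of $G_n$, so that $T_0$ is the identity.

\begin{definition}
The category $\infty\Gph$ of \demph{$\infty$-graphs} is the limit in $\CAT$ of the categories $n\Gph$. The forgetful functor $G_\infty\colon\infty\Cat\to\infty\Gph$ is the limit of the $G_n$.
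\end{definition}

\begin{theorem}\label{thm:mnd}
The functor $G_\infty$ is monadic, and
\[
Z=\Big(\Top\xrightarrow{\ \Pi_\infty\ }\infty\Cat\xrightarrow{\ G_\infty\ }\infty\Gph\Big)
\]
is a theory and the terminal coalgebra for $\DM$. Equivalently, if $T_\infty$ is the monad of $G_\infty$, then $(\infty\Gph,T_\infty,\Pi_\infty)$ lies in $\TA$ and is the terminal coalgebra there.
\end{theorem}

\begin{proof}
Every morphism into the terminal theory is strict, and $\DM$ preserves strictness. So all the morphisms $\DM^n!$ are strict. By Lemma~\ref{lem:limit}, both $\infty\Cat$ and $\infty\Gph$ are distributive, $\Pi_\infty$ lies in $\CATd$, and $G_\infty$ is strict. By Lemma~\ref{lem:monadlimit}, $G_\infty$ is monadic. So $Z$ is a theory, and its projections are strict morphisms.

Take any cone $(K_n,H_n)$ on the tower, with vertex $(\Pi,G)$. There are unique functors $K$ and $H$ with components $K_n$ and $H_n$. They lie in $\CATd$ by Lemma~\ref{lem:limit}, and the equations $K\Pi=\Pi_\infty$ and $G_\infty K=HG$ hold in each component. So $Z$ is the limit in $\Th$.

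The canonical map $\DM Z\to Z$ consists of the two isomorphisms of Lemma~\ref{lem:enrichlimit}, one for the tower $(n\iCat)$ and one for the tower $(n\Gph)$. Their inverses again form a morphism of theories. Theorem~\ref{thm:adamek} applies. The last sentence is the translation given in the Appendix.
\end{proof}

Strictness also gives the explicit description of $T_\infty$ found in \cite[Section~8]{CL}. Identify $(\infty\Gph)\Gph$ with $\infty\Gph$ by the canonical map, so that $\tr_{n+1}=(\tr_n)_*$. Put $P=G_\infty\Pi_\infty E$, and define monads on $\infty\Gph$ by $Q_0=\fc_P$ and $Q_{k+1}=(Q_k)_*$. Thus $Q_k$ freely adds composites along $k$-cells.

\begin{corollary}
For all $n\geq0$ we have $\tr_nT_\infty=\tr_nQ_0Q_1\cdots Q_{n-1}$.
\end{corollary}

\begin{proof}
We know that $\tr_nT_\infty=T_n\tr_n$, which settles $n=0$. Assuming the result for $n$, Proposition~\ref{prop:DM} and Lemma~\ref{lem:strict}(ii) give
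\[
T_{n+1}\tr_{n+1}=\fc_{\tr_nP}\,(T_n\tr_n)_*=\fc_{\tr_nP}\,(\tr_n)_*\,Q_1\cdots Q_n=\tr_{n+1}Q_0Q_1\cdots Q_n.\qedhere
\]
\end{proof}

\begin{remark}
Deleting the functors from $\Top$ and the factors $P(k)$ throughout leaves every proof intact. This gives the corresponding theorems of \cite{CL} for the category of strict $\infty$-categories and for its monad.
\end{remark}

\appendix

\section{Appendix: Comparison of the two formulations}

Our setting differs from that of \cite{CL} in two ways: we record choices, and we use monadic functors in place of monads. In each case we exhibit an equivalence of ordinary categories that commutes with the endofunctors up to natural isomorphism. Such an equivalence matches the towers of Theorem~\ref{thm:adamek} and their limits, and induces an equivalence between the categories of coalgebras. Terminal coalgebras therefore correspond, and remain unique up to isomorphism.

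\paragraph{Choices.}
Morphisms of $\CATp$ and $\CATd$ need not respect the chosen products and coproducts. Forgetting the choices is therefore full and faithful. It is surjective on objects by the axiom of choice, which is already needed to write down the endofunctors of \cite{CL}. Two sets of choices on one category are related by the identity functor $I$, and the resulting isomorphisms $I_*$ compare the endofunctors naturally.

\paragraph{Monads.}
An object of $\TA$ is a triple $(\cV,T,\Pi)$. Here $\cV$ is distributive, $T$ is a monad on $\cV$ preserving small coproducts, and $\Pi\colon\Top\to\cV^T$ preserves finite products and small coproducts. A morphism is a lax morphism of monads $(H,\theta)$, with $H$ in $\CATd$, whose induced functor on algebras commutes with the functors from $\Top$.

The forgetful functor $G^T\colon\cV^T\to\cV$ creates finite products and small coproducts, and reflects isomorphisms. Lifting the choices made in $\cV$ thus makes $\cV^T$ distributive and $G^T$ strict. So each triple gives a theory $\Top\to\cV^T\to\cV$.

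By Street \cite{Street}, lax morphisms with underlying functor $H$ correspond bijectively, and compatibly with composition, to functors $K\colon\cV^T\to\cV'^{T'}$ with $G^{T'}K=HG^T$. Such a $K$ lies in $\CATd$ whenever $H$ does, because $G^{T'}$ reflects finite products and small coproducts. We thus have a full and faithful functor $\TA\to\Th$.

This functor is essentially surjective. In any theory, $T=GF$ preserves small coproducts since $F$ and $G$ do, and the comparison functor $\cA\to\cV^T$ together with $1_\cV$ is an isomorphism of theories.

Finally, the endofunctor of \cite{CL} sends $(\cV,T,\Pi)$ to $(\cV\Gph,T^+,\Pi^+)$, where $T^+$ is the monad of the forgetful functor $(\cV^T,\Pi E)\Cat\to\cV\Gph$. It sends $(K,H)$ to $(K_*,H_*)$, after identifying $(\cV^T,\Pi E)\Cat$ with the category of $T^+$-algebras by the comparison functor. That identification is the required natural isomorphism with our $\DM$.

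\end{document}
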